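\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\rr}{\varrho}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\data}{\textit{\texttt{data}}}

\title{Removable sets in fully anisotropic elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
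\subjclass[2020]{35J60, 35J70, 35B60, 31C45}
\keywords{Anisotropic growth, Measure data problems, Obstacle problem, Removable sets}

\begin{document}

\begin{abstract}
We prove that the removable sets for H\"older continuous solutions to a monotone equation with fully anisotropic Musielak--Orlicz growth are exactly the null sets of an intrinsic Hausdorff measure. No ellipticity and no bound on the gap between the growth rates are required, and every H\"older exponent below the Lipschitz one is allowed.
\end{abstract}

\maketitle

\section{Introduction}

Removability of singularities is one of the basic themes of potential theory, both linear and nonlinear \cite{Ca,HKM,KZ}. Given an equation
\begin{equation}\label{eq}
-\diver A(x,Du)=0
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$, and a class of functions, one asks for which closed sets $E$ every member of the class that solves \eqref{eq} off $E$ also solves it across $E$. For the $p$-Laplace equation and the class $C^{0,\beta}$, $0<\beta<1$, these are the sets with $\cH^{n-p+\beta(p-1)}(E)=0$. This is due to Carleson \cite{Ca} for $p=2$ and to Kilpel\"ainen and Zhong \cite{KZ} in general. We solve the problem for equations that are merely monotone, and whose growth is governed by a doubling convex function $F(x,z)$ of the whole gradient, not of its length. The simplest example is
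\begin{equation}\label{pi}
-\sum_{i=1}^n\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0,\qquad p_1,\dots,p_n\in(1,\infty).
\end{equation}

For such equations balls have to be replaced by convex bodies whose shape changes with the scale. We fix a function $\Lambda(x,k)$, which prescribes the energy density allowed to a function oscillating by $k$ near $x$. The model choice is $\Lambda=k^{-s}$ with $s>0$. We then set
\begin{equation}\label{bodies}
\begin{gathered}
K(x,k):=\{z\colon F(x,z)\le\Lambda(x,k)\},\qquad \|y\|_{x,k}:=\frac1k\max_{z\in K(x,k)}z\cdot y,\\
Q(x,k):=\{y\colon\|y-x\|_{x,k}<1\},\qquad h(x,k):=\frac{\Lambda(x,k)\,|Q(x,k)|}{k}.
\end{gathered}
\end{equation}
The H\"older class $C^\Lambda(U)$ consists of the functions on $U$ for which there is a constant $c$ with
\[
|u(y)-u(x)|\le ck\qquad\text{whenever } x\in U,\ 0<k\le1,\ y\in Q(x,k)\cap U.
\]
The intrinsic Hausdorff measure $\cH_\Lambda$ is obtained by covering with the bodies $Q(x,k)$ at the cost $h(x,k)$. If $F$ depends only on $(x,|z|)$, a suitable $\Lambda$ turns the bodies into balls and $C^\Lambda$ into the usual space $C^{0,\beta}$. The assumptions are listed in Section~\ref{ss:ass}, and our main result is the following.

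\begin{theorem}\label{T1}
Assume \eqref{F}, \eqref{A}, \eqref{Lam} and \eqref{bal}. Let $U\Subset\Omega$ be open and let $E$ be relatively closed in $U$.
\begin{itemize}
\item[(i)] If $\cH_\Lambda(E)=0$, then every $u\in C^\Lambda_{\loc}(U)$ that solves \eqref{eq} in $U\setminus E$ solves \eqref{eq} in $U$.
\item[(ii)] Assume also \eqref{mon} and \eqref{van}. If $\cH_\Lambda(E)>0$, then there is $u\in C^\Lambda(U)$ that solves \eqref{eq} in $U\setminus E$ but not in $U$.
\end{itemize}
\end{theorem}

Conditions \eqref{bal} and \eqref{van} concern only the dependence on $x$. For an autonomous equation we thus need nothing but continuity, monotonicity and doubling growth. In particular, the removable sets depend on $F$ and $\Lambda$ but not on $A$, and a closed countable union of removable sets is removable. For the model equation the criterion is explicit.

\begin{corollary}\label{C1}
Let $p_1,\dots,p_n>1$ and $s>0$ be arbitrary, and put
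\[
\rho(x,y):=\max_i|x_i-y_i|^{\frac{p_i}{p_i+s}},\qquad d:=n-1+s\Big(\sum_{i=1}^n\frac1{p_i}-1\Big).
\]
If $d>0$, a relatively closed subset of a bounded open set is removable for the locally $\rho$-Lipschitz solutions to \eqref{pi} if and only if its $d$-dimensional Hausdorff measure with respect to $\rho$ vanishes. If $d\le0$, only the empty set is removable.
\end{corollary}

Under nonstandard growth, sufficient conditions for removability were found for variable exponents in \cite{Ly}, for Orlicz growth in \cite{CL}, and for double phase equations by Chlebicka and De Filippis \cite{CDF}, who brought intrinsic Hausdorff measures into the problem. Chlebicka and Karppinen \cite{CK} refined these results and extended them to integrands $\varphi(x,|z|)$; in that case $\cH_\Lambda$ is comparable to their measure. All these works deal with isotropic growth and rest on the obstacle problem and Harnack inequalities, following \cite{KZ}. Necessity is proved in \cite{KZ} for $p$-growth, with $\beta$ below the H\"older exponent of the solutions to the homogeneous equation, and a parabolic version of both implications is given in \cite{BESS}. Anisotropic Hausdorff measures go back, for linear equations, to Kr\'al \cite{Kr}. We know of no earlier criterion of this type for \eqref{pi} with distinct exponents.

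The main difficulty lies in part (ii), which calls for a sharp H\"older estimate for equations with measure data. In our setting there is no Harnack inequality to start from, the comparison principle may fail, and finite energy solutions to \eqref{pi} can be unbounded \cite{Gia,Ma}. The estimate we obtain has consequences of its own.

\begin{theorem}\label{T2}
Let $F,A,\Lambda$ be independent of $x$ and satisfy \eqref{F}, \eqref{A}, \eqref{Lam} and \eqref{mon}. Let $u\in W^{1,F}_{\loc}(\Omega)\cap L^\infty_{\loc}(\Omega)$.
\begin{itemize}
\item[-] (Measure data). Suppose that $-\diver A(Du)=\mu$ is a signed Radon measure, and that for each $\tilde\Omega\Subset\Omega$ there is $c$ with
\begin{equation}\label{morrey}
|\mu|(Q(x,k))\le c\,h(x,k)\qquad\text{for all } x\in\tilde\Omega\text{ and all small } k.
\end{equation}
Then $u$ has a representative in $C^\Lambda_{\loc}(\Omega)$.
\item[-] (Converse). If $\mu=-\diver A(Du)\ge0$ and $u\in C^\Lambda_{\loc}(\Omega)$, then \eqref{morrey} holds.
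\item[-] (Obstacle problem). Suppose that $u\ge\psi$ with $\psi\in C^\Lambda_{\loc}(\Omega)$, and that $\int A(Du)\cdot D\phi\dx\ge0$ for every test function $\phi$ with $u+\phi\ge\psi$. Then $u$ has a representative in $C^\Lambda_{\loc}(\Omega)$.
\end{itemize}
\end{theorem}

The link between Morrey conditions and H\"older continuity is known for $p$-growth \cite{RZ,Ki,KZ} and for isotropic Orlicz growth \cite{CGZ}. When $\mu=0$, bounded solutions to \eqref{pi} are Lipschitz continuous if all $p_i\ge2$ or all $p_i\le2$ \cite{BB,BBL}. Those proofs differentiate the equation and use its special form. We compare a solution with its Lipschitz envelopes instead. These are supersolutions by monotonicity alone, and the sets on which they detach from the solution shrink faster than any power. The measure and the dependence on $x$ are then treated by compactness, in the manner of \cite{Caf}. Part (i) of Theorem~\ref{T1} is proved directly, with cut-off functions that depend on the solution, a device reminiscent of \cite{BN}.

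Two limitations should be kept in mind. The Lipschitz class is excluded, and has to be, since (ii) fails there even for the Laplacian \cite{DM}. Moreover, for anisotropic $F$ the class $C^\Lambda$ is anisotropic too. For the ordinary class $C^{0,\beta}$, Corollary~\ref{C1} yields a sufficient condition and a necessary one, which differ unless the $p_i$ coincide.

The paper is arranged as follows. Section~\ref{sec:pre} contains the assumptions and examples. Section~\ref{sec:haus} describes the intrinsic bodies and measures. Section~\ref{sec:reg} develops the regularity theory and proves Theorem~\ref{T2}, and Section~\ref{sec:rem} proves Theorem~\ref{T1}.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}\label{ss:ass}
The functions $F$, $A$ and $\Lambda$ are Borel, and the conditions below hold for all values of the variables. The energy density $F\colon\Omega\times\R^n\to[0,\infty)$ is convex and even in $z$, is bounded above and away from zero on $\Omega\times\{|z|=1\}$, and satisfies
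\begin{equation}\label{F}
t^pF(x,z)\le F(x,tz)\le t^qF(x,z)\qquad\text{for } t\ge1,
\end{equation}
with arbitrary $1<p\le q<\infty$. The field $A\colon\Omega\times\R^n\to\R^n$ is continuous in $z$ and, for some $L\ge1$,
\begin{equation}\label{A}
A(x,z)\cdot z\ge F(x,z),\qquad |A(x,z)\cdot\xi|\le L\big(F(x,z)+F(x,\xi)\big).
\end{equation}
If $F$ is differentiable in $z$, then $A=\partial_zF$ is an example. The function $\Lambda\colon\Omega\times(0,\infty)\to(0,\infty)$ is bounded above and away from zero on $\Omega\times\{1\}$, and
\begin{equation}\label{Lam}
t^{s_1}\Lambda(x,k)\le\Lambda(x,k/t)\le t^{s_2}\Lambda(x,k)\qquad\text{for } t\ge1,
\end{equation}
where $0<s_1\le s_2<\infty$. The balance condition asks for some $k_*\in(0,\infty]$ such that
\begin{equation}\label{bal}
\frac1L\le\frac{\Lambda(y,k)}{\Lambda(x,k)}\le L,\quad \frac1L\le\frac{F(y,z)}{\Lambda(x,k)}\le L
\qquad\text{for } k<k_*,\ y\in Q(x,k)\cap\Omega,\ z\in\partial K(x,k).
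\end{equation}
For the regularity theory we also need monotonicity,
\begin{equation}\label{mon}
\big(A(x,z)-A(x,z')\big)\cdot(z-z')\ge0,
\end{equation}
and continuity in $x$ at the intrinsic scale,
\begin{equation}\label{van}
\lim_{k\to0}\,\sup_{x\in\Omega}\omega_M(x,k)=0\qquad\text{for every } M\ge1.
\end{equation}
Here
\[
\omega_M(x,k):=\sup\Big\{\frac{|(A(y,z)-A(x,z))\cdot\xi|}{\Lambda(x,k)}\colon y\in Q(x,k)\cap\Omega,\ z\in MK(x,k),\ \xi\in K(x,k)\Big\}.
\]
In the autonomous case \eqref{bal} holds with $k_*=\infty$, and $\omega_M\equiv0$. We write
\[
\data:=(n,p,q,L,s_1,s_2).
\]

\subsection{Notation}
The letter $c$ stands for a constant that may change from line to line and depends only on $\data$, unless more is indicated. We write $a\approx b$ if $a/c\le b\le ca$. Balls $B_\rr$ are centered at the origin, $tQ$ is the concentric dilate of a body $Q$, and $(w)_Q$ is the mean of $w$ over $Q$. Oscillations are essential ones. Cut-off functions $\eta$ are smooth and compactly supported, with $0\le\eta\le1$. We put $\Pi(t):=\min\{1,\max\{0,t\}\}$.

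\subsection{Anisotropic energies}\label{ss:ex}
Convexity and \eqref{F} give $F(x,z+z')\le2^q(F(x,z)+F(x,z'))$. Applying \eqref{A} to $\xi/\delta$, we get the Young inequality
\begin{equation}\label{young}
|A(x,z)\cdot\xi|\le L\big(\delta F(x,z)+\delta^{1-q}F(x,\xi)\big),\qquad 0<\delta\le1.
\end{equation}
All our assumptions hold in the following cases.

(a) For \eqref{pi} take $F=\sum_i|z_i|^{p_i}$ and $\Lambda=k^{-s}$. Then $Q(x,k)$ is comparable to the box with sides $k^{1+s/p_i}$, that is, to a $\rho$-ball of radius $k$, and $h\approx k^d$. Since $\Omega$ can be taken as large as we wish, Corollary~\ref{C1} is a special case of Theorem~\ref{T1}.

(b) Let $A=A(z)$ be any continuous monotone field with $A(z)\cdot z\ge|z|^p$ and $|A(z)|\le L|z|^{p-1}$. With $F=|z|^p$ and $\Lambda=k^{p(1-1/\beta)}$, the criterion $\cH^{n-p+\beta(p-1)}(E)=0$ is necessary and sufficient for every $\beta\in(0,1)$.

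(c) For $F=\varphi(x,|z|)$ take $\Lambda=\varphi(x,k^{1-1/\beta})$. Then $Q(x,k)$ is the ball of radius $r=k^{1/\beta}$, and $h\approx r^{n-\beta}\varphi(x,r^{\beta-1})$. For the operators of \cite{CDF}, where $\varphi=t^p+a(x)t^q$ with $0\le a\in C^{0,\alpha}$, conditions \eqref{bal} and \eqref{van} hold if $(1-\beta)(q-p)<\alpha$.

(d) Let $F=\sum_i(|z_i|^{p_i}+a_i(x)|z_i|^{q_i})$ with $1<p_i\le q_i\le q$ and $0\le a_i\in C^{0,\alpha}$. Let $A=\partial_zF$ and $\Lambda=k^{-s}$. Then \eqref{bal} and \eqref{van} hold if $s(q_i/p_i-1)<\alpha(1+s/q)$ for all $i$.

\subsection{Functional setting}\label{ss:fs}
The space $L^F(\Omega)$ of vector fields $\Psi$ with $F(\cdot,\Psi)\in L^1(\Omega)$ carries the Luxemburg norm. By \eqref{F}, both $F$ and its conjugate $F^*$ are doubling, so $L^F$ is separable and reflexive, with dual $L^{F^*}$; see \cite[Chapter 3]{book}. We let $W^{1,F}_{\loc}(U)$ be the set of $w\in W^{1,1}_{\loc}(U)$ with $F(\cdot,Dw)\in L^1_{\loc}(U)$. Its bounded elements with compact support form the space $\cT(U)$ of \emph{test functions}. A solution to \eqref{eq} in $U$ is a function $u\in W^{1,F}_{\loc}(U)$ with
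\[
\int A(x,Du)\cdot D\phi\dx=0\qquad\text{for all }\phi\in\cT(U).
\]

\begin{remark}\label{R:moll}
Let $F$ be autonomous and $\phi\in\cT(U)$. Let $\phi_j$ be the convolutions of $\phi$ with probability densities whose supports shrink to $0$. Jensen's inequality and dominated convergence give $F(D\phi_j-D\phi)\to0$ in $L^1$. Suppose that $|\sigma\cdot\xi|\le f+cF(\xi)$ for all $\xi$, with $f\in L^1_{\loc}$. Rescaling $\xi$ as in \eqref{young}, we get $\int\sigma\cdot D\phi_j\to\int\sigma\cdot D\phi$. In particular, smooth test functions suffice in the autonomous case.
\end{remark}

We use two classical facts on monotone maps \cite{Mi,Sh}. A monotone set $\cA\subset\R^n\times\R^n$ is maximal if and only if $\{z+\zeta\colon(z,\zeta)\in\cA\}=\R^n$, and the graph of a continuous monotone map on $\R^n$ is maximal. A bounded, hemicontinuous, monotone and coercive operator from a separable reflexive space to its dual is onto.

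\section{Intrinsic bodies and intrinsic Hausdorff measures}\label{sec:haus}

Put $\gamma_1:=1+s_1/q$ and $\gamma_2:=1+s_2/p$. For $t\ge1$, conditions \eqref{F} and \eqref{Lam} give $t^{s_1/q}K(x,k)\subset K(x,k/t)\subset t^{s_2/p}K(x,k)$. Hence
\begin{equation}\label{scale}
t^{\gamma_1}\|y\|_{x,k}\le\|y\|_{x,k/t}\le t^{\gamma_2}\|y\|_{x,k}.
\end{equation}
In particular $tQ(x,k/t)\subset Q(x,k)$, $|Q(x,2k)|\approx|Q(x,k)|$ and $h(x,2k)\approx h(x,k)$. For $k\le1$ the body $Q(x,k)$ lies between concentric balls of radii $k^{\gamma_2}/C$ and $Ck^{\gamma_1}$, and $|Q(x,k)|\le Ch(x,k)$. Here $C$ also depends on the bounds for $F$ on $\{|z|=1\}$ and for $\Lambda(\cdot,1)$. We define
\[
\cH_{\Lambda,\delta}(E):=\inf\Big\{\sum_ih(x_i,k_i)\colon E\subset\bigcup_iQ(x_i,k_i),\ x_i\in\Omega,\ k_i\le\delta\Big\},
\qquad\cH_\Lambda:=\sup_{\delta>0}\cH_{\Lambda,\delta}.
\]

\begin{lemma}\label{L:eng}
Let $c_0:=2L^4+1$. If $k'\le k<k_*$ and $Q(x,k)\cap Q(x',k')\cap\Omega\ne\emptyset$, then
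\[
Q(x',k')\subset c_0Q(x,k)\subset Q(x,c_0k),\qquad\Lambda(x',k)\approx\Lambda(x,k),\qquad|Q(x',k)|\approx|Q(x,k)|.
\]
\end{lemma}
\begin{proof}
Let $y$ be a point of the intersection. It lies in both $Q(x,k)$ and $Q(x',k)$. By \eqref{bal} and \eqref{F} we have $L^{-2}K(x,k)\subset K(y,k)\subset L^2K(x,k)$, and likewise for $x'$. So the norms $\|\cdot\|_{x,k}$ and $\|\cdot\|_{x',k}$ differ at most by the factor $L^4$. The triangle inequality and \eqref{bal} give the claims.
\end{proof}

Vitali's covering argument therefore applies. A family of bodies contained in $\Omega$, with parameters bounded by some number less than $k_*/2$, has a disjoint subfamily $\{Q(x_i,k_i)\}$ such that the bodies $Q(x_i,2c_0k_i)$ cover its union. Consequently Lebesgue's differentiation theorem holds for the bodies. We call $x$ a \emph{Lebesgue point} of $w$, with value $w^*(x)$, if the mean of $|w-w^*(x)|$ over $Q(x,k)$ tends to $0$ with $k$. At such points the operation $w\mapsto w^*$ commutes with truncations and with multiplication by continuous functions.

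A pair $(Y,k)$, with $Y\subset\Omega$ Borel, is \emph{admissible} if $k<k_*$ and $Q(x,k)\subset\Omega$ for all $x\in Y$. For such a pair and a measure $\nu\ge0$ we set
\[
[\nu]_{Y,k}:=\sup\big\{\nu(Q(x,k'))/h(x,k')\colon x\in Y,\ 0<k'\le k\big\}.
\]
The next lemma replaces the trace inequalities of the isotropic theory \cite{AH}.

\begin{lemma}\label{L:tr}
Let $(Y,k)$ be admissible and $[\nu]_{Y,k}<\infty$. Let $w\in W^{1,F}_{\loc}(\Omega)$ with $I:=\int_\Omega F(x,Dw)\dx<\infty$. Then $\nu$-almost every $x\in Y$ is a Lebesgue point of $w$. Moreover, there are $m_0\in(0,1)$ and $\kappa\in(0,1/n]$, depending on $\data$, with the following property. If $0\le w\le k$ and $|\{w>0\}|\le m|Q(x,k)|$ for all $x\in Y$, where $m\le m_0$, then
\begin{equation}\label{trace}
\nu(Y\cap\{w^*=k\})\le c\,[\nu]_{Y,k}\,m^\kappa\,I/k.
\end{equation}
\end{lemma}
\begin{proof}
For $x\in Y$ put
\[
\mathcal M(x):=\sup_{k'\le k/(2c_0)}\frac1{h(x,k')}\int_{Q(x,k')}F(y,Dw)\dy.
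\]
The covering argument gives, in the sense of outer measure,
\begin{equation}\label{weak}
\nu(\{x\in Y\colon\mathcal M(x)>\lambda\})\le c\,[\nu]_{Y,k}\,I/\lambda.
\end{equation}
Let $Q=Q(x,k')$ with $k'\le k/(2c_0)$, and let $|z|_K$ be the norm whose unit ball is $K(x,k')$. For $y,y'\in Q$ we have $|z\cdot(y-y')|\le2k'|z|_K$. By \eqref{bal} and \eqref{F} we also have $|z|_K\le1+(LF(y,z)/\Lambda(x,k'))^{1/p}$. Poincar\'e's inequality on convex sets and H\"older's inequality now yield
\[
\big(|w-(w)_Q|\big)_Q\le ck'\big(|Dw|_K\big)_Q\le ck'+c(k')^{1-1/p}\mathcal M(x)^{1/p}.
\]
We sum this estimate over the scales $2^{-j}k'$. It follows that every $x$ with $\mathcal M(x)<\infty$ is a Lebesgue point, and that
\begin{equation}\label{tele}
|w^*(x)-(w)_{Q(x,k')}|\le ck'+c(k')^{1-1/p}\mathcal M(x)^{1/p}.
\end{equation}
With \eqref{weak}, this proves the first claim.

For the second, take $k'=tk$ with $t:=(2m)^{1/(n\gamma_2)}$. By \eqref{scale}, $|Q(x,k')|\ge2m|Q(x,k)|$, so $(w)_{Q(x,k')}\le k/2$. If $m_0$ is small, then $t\le1/(2c_0)$ and the first term on the right of \eqref{tele} is at most $k/4$. Hence $w^*(x)=k$ forces $\mathcal M(x)\ge kt^{1-p}/c$. Now \eqref{weak} gives \eqref{trace} with $\kappa=\min\{1,(p-1)/\gamma_2\}/n$.
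\end{proof}

Let $\mu$ be a signed measure such that $[|\mu|]_{Y,k}$ is finite for every compact $Y\subset U$ and some $k=k(Y)$. By Lemma~\ref{L:tr} it makes sense to say that $u\in W^{1,F}_{\loc}(U)$ solves $-\diver A(x,Du)=\mu$ in $U$ if
\begin{equation}\label{eqmu}
\int A(x,Du)\cdot D\phi\dx=\int\phi^*\dd\mu\qquad\text{for all }\phi\in\cT(U).
\end{equation}
In the autonomous case this is equivalent to the distributional equation. To see it, apply Remark~\ref{R:moll} to $\phi_k(x):=(\phi)_{Q(x,k)}$, which is Lipschitz and converges boundedly to $\phi^*$ $|\mu|$-almost everywhere.

We close the section with cut-off functions adapted to a given function $u$. Their advantage is that a one-sided bound for the flux through them needs no information on the energy of $u$.

\begin{lemma}\label{L:cut}
Let $k<k_*$, $Q=Q(x,k)\subset\Omega$, $\ell\in\R$ and $b\ge1$. For $y\in Q$ put
\begin{equation}\label{g}
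g^\pm(y):=\Pi\Big(\pm\frac{u(y)-\ell}{k}+b\Big(\frac34-\|y-x\|_{x,k}\Big)\Big).
\end{equation}
Almost everywhere in any open subset of $Q$ in which $u$ is weakly differentiable,
\[
\pm A(y,Du)\cdot Dg^\pm\ge-c(\data,b)\,\Lambda(x,k)/k.
\]
\end{lemma}
\begin{proof}
Where $0<g^\pm<1$ we have $kDg^\pm=\pm Du+\xi$ with $\xi\in bK(x,k)$, and elsewhere $Dg^\pm=0$. By \eqref{A}, \eqref{young} with $\delta=1/L$, and \eqref{bal},
\[
\pm A(y,Du)\cdot(\pm Du+\xi)\ge F(y,Du)-|A(y,Du)\cdot\xi|\ge-cF(y,\xi)\ge-cb^q\Lambda(x,k).\qedhere
\]
\end{proof}

\section{Measure data problems for anisotropic energies}\label{sec:reg}

In this section we assume \eqref{mon} as well.

\subsection{Rescaling and a De Giorgi lemma}\label{ss:resc}
Let $Q(x_0,k)\subset\Omega$ with $k<k_*$, and write $\Lambda_0:=\Lambda(x_0,k)$. By John's theorem there is an invertible matrix $S$ with $\bar B_{1/n}\subset S^TK(x_0,k)\subset\bar B_1$. We substitute $x=x_0+kSy$ and define
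\begin{equation}\label{resc}
\tilde u(y):=\frac{u(x)-\ell}{k},\qquad G(y,z):=\frac{F(x,S^{-T}z)}{\Lambda_0},\qquad\tilde A(y,z):=\frac{S^{-1}A(x,S^{-T}z)}{\Lambda_0}.
\end{equation}
In the variable $y$, the body $Q(x_0,k)$ lies between $B_1$ and $B_n$. The pair $(G,\tilde A)$ inherits \eqref{F}, \eqref{A} and \eqref{mon}. By \eqref{bal},
\begin{equation}\label{norm}
L^{-1}\le G(y,z)\le Ln^q\qquad\text{for } y\in B_1,\ |z|=1.
\end{equation}
We call a convex even integrand \emph{normalized} if it satisfies \eqref{F} and \eqref{norm}.

Let $G$ be normalized. We consider $u\in W^{1,G}_{\loc}(B_1)$ with $0\le u\le1$, a vector field $\sigma$ and a finite measure $\nu\ge0$ such that
\begin{equation}\label{DG}
\begin{cases}
\ \sigma\cdot Du\ge G(y,Du),\qquad|\sigma\cdot\xi|\le L\big(G(y,Du)+G(y,\xi)\big)\ \text{ for all }\xi,\\[1mm]
\ \big|\int\sigma\cdot D\phi\dy\big|\le\int\phi^*\dd\nu,\\[1mm]
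\ \nu(\{\phi^*=1\})\le m^\kappa\big(m+\int G(y,D\phi)\dy\big),\qquad m:=|\{\phi>0\}|,
\end{cases}
\end{equation}
for all $\phi\in\cT(B_1)$ with $0\le\phi\le1$. In our applications either $\nu=0$, or the star denotes the intrinsic representative transported by \eqref{resc}. As in \eqref{young}, the first line of \eqref{DG} implies
\begin{equation}\label{flux}
|\sigma|\le c\big(\delta G(y,Du)+\delta^{1-q}\big),\qquad0<\delta\le1.
\end{equation}

\begin{lemma}\label{L:DG}
Assume \eqref{DG}. For every cut-off function $\eta$ in $B_1$ and every $\ell\ge0$,
\begin{equation}\label{cacc}
\int_{\{u>\ell\}}\eta^qG(y,Du)\dy\le c(1+\|D\eta\|_\infty)^q\,\mathcal Y(\ell,\supp\eta),
\end{equation}
where $\mathcal Y(\ell,B):=|B\cap\{u>\ell\}|+\nu(B\cap\{u^*>\ell\})$. Moreover, for $0<\rr\le1/2$ and $0<t<1$ there is $\delta_0=\delta_0(\data,\rr,t)>0$ such that
\[
\mathcal Y(\ell,B_{2\rr})\le\delta_0\quad\Longrightarrow\quad u\le\ell+t\ \text{ a.e. in } B_\rr.
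\]
The same statements hold for $1-u$.
\end{lemma}
\begin{proof}
Test with $\eta^q(u-\ell)_+$, and use \eqref{flux} with $\delta$ a small multiple of $\eta/(1+\|D\eta\|_\infty)$. This gives \eqref{cacc}.

Put $\rr_i:=\rr(1+2^{-i})$, $\ell_i:=\ell+t(1-2^{-i})$ and $\mathcal Y_i:=\mathcal Y(\ell_i,B_{\rr_i})$. Let $\eta_i$ be a cut-off function in $B_{\rr_i}$, equal to $1$ on $B_{\rr_{i+1}}$, with $|D\eta_i|\le c2^i/\rr$. Define
\[
\phi_i:=\Pi\big(2^{i+1}t^{-1}\eta_i^q(u-\ell_i)\big).
\]
Then $m_i:=|\{\phi_i>0\}|\le\mathcal Y_i$. Since $G(y,\eta_i^qDu)\le\eta_i^qG(y,Du)$, estimate \eqref{cacc} yields $\int G(y,D\phi_i)\dy\le C4^{qi}\mathcal Y_i$, with $C=C(\data,\rr,t)$. Sobolev's inequality in $W^{1,1}$ gives
\begin{equation}\label{sob}
|\{\phi_i=1\}|\le cm_i^{1/n}\int|D\phi_i|\dy\le cm_i^{1/n}\Big(m_i+\int G(y,D\phi_i)\dy\Big).
\end{equation}
Now $\phi_i=1$ on $B_{\rr_{i+1}}\cap\{u>\ell_{i+1}\}$, and the same is true for the precise representatives. By \eqref{sob} and the last line of \eqref{DG}, we get $\mathcal Y_{i+1}\le C4^{qi}\mathcal Y_i^{1+\kappa}$. Hence $\mathcal Y_i\to0$ if $\mathcal Y_0$ is small \cite[Lemma 7.1]{Giu}. Finally, $(1-u,-\sigma,\nu)$ satisfies \eqref{DG} too.
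\end{proof}

\subsection{Regularity for monotone inclusions}
Limits of rescaled fields may be multivalued, so we have to treat inclusions. The following proposition is the core of the paper.

\begin{proposition}\label{P:hom}
Let $G=G(z)$ be normalized, and let $\cA\subset\R^n\times\R^n$ be a maximal monotone set such that
\begin{equation}\label{cA}
\zeta\cdot z\ge G(z),\qquad|\zeta\cdot\xi|\le L\big(G(z)+G(\xi)\big)\qquad\text{for }(z,\zeta)\in\cA,\ \xi\in\R^n.
\end{equation}
Let $u\in W^{1,G}_{\loc}(B_1)$ and $\sigma$ satisfy $0\le u\le1$, $(Du,\sigma)\in\cA$ a.e., and $\diver\sigma=0$ in the sense of distributions. Then $\|Du\|_{L^r(B_{1/4})}\le c(\data,r)$ for every $r<\infty$. Consequently,
\begin{equation}\label{holder}
[u]_{0,\beta;B_{1/4}}\le c(\data,\beta)\qquad\text{for every }\beta\in(0,1).
\end{equation}
\end{proposition}
\begin{proof}
By Remark~\ref{R:moll}, \eqref{DG} holds with $\nu=0$. We put
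\[
K_\lambda:=\{G\le\lambda\},\qquad N_\lambda(y):=\max_{z\in K_\lambda}z\cdot y.
\]
There is $\lambda_0=\lambda_0(\data)\ge1$ such that $N_\lambda(y)>2$ whenever $|y|\ge1/4$ and $\lambda\ge\lambda_0$. We only consider such $\lambda$.

\medskip\noindent\emph{Step 1: a lower semicontinuous representative.}
Let $u_*(x)$ be the essential lower limit of $u$ at $x$. We claim that $u_*=u$ almost everywhere; arguments of this kind appear in \cite{Li}. The inequality $u_*\le u$ a.e. is clear. The sets $\{N_\lambda<1\}$ shrink to $0$ as $\lambda\to\infty$, and translations are continuous in $L^1_{\loc}$. So, along a sequence $\lambda_j\to\infty$, the mean of $|u-u(x)|$ over $x+\{N_{\lambda_j}<1\}$ tends to zero for a.e. $x$.

Fix such an $x$ and $t\in(0,1)$. Rescale as in \eqref{resc}, with $k=1$, $\ell=0$ and $\Lambda_0=\lambda_j$. The new integrand is again normalized, and the new function still takes values in $[0,1]$. For large $j$, Lemma~\ref{L:DG} applied to $1-u$ gives $u\ge u(x)-2t$ a.e. in a neighborhood of $x$. The claim follows, and from now on $u=u_*$.

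\medskip\noindent\emph{Step 2: Lipschitz envelopes.}
For $x\in B_{1/2}$ define
\[
v_\lambda(x):=\inf_{y\in B_1}\{u(y)+N_\lambda(x-y)\},\qquad\Sigma_\lambda:=\{x\in B_{1/2}\colon u(x)>v_\lambda(x)\}.
\]
Then $0\le v_\lambda\le u\le1$, and the sets $\Sigma_\lambda$ decrease as $\lambda$ grows. The infimum is attained at a point with $N_\lambda(x-y)\le1$. It equals the essential infimum, because $u=u_*$. Moreover, $v_\lambda$ is $1$-Lipschitz for the norm $N_\lambda$, so $Dv_\lambda\in K_\lambda$ almost everywhere.

If $x\in\Sigma_\lambda$, a minimizer $y$ differs from $x$, and $v_\lambda(x+t(y-x))\le v_\lambda(x)-tN_\lambda(x-y)$ for small $t>0$. At points of differentiability this gives $Dv_\lambda\cdot(x-y)\ge N_\lambda(x-y)$, so that $Dv_\lambda\in\partial K_\lambda$. Therefore
\begin{equation}\label{shadow}
G(Dv_\lambda)=\lambda\ \text{ a.e. in }\Sigma_\lambda,\qquad Du=Dv_\lambda\in K_\lambda\ \text{ a.e. in } B_{1/2}\setminus\Sigma_\lambda.
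\end{equation}

\medskip\noindent\emph{Step 3: the envelopes are supersolutions.}
We claim that there is a bounded field $\tau_\lambda$ on $B_{1/2}$ with
\begin{equation}\label{super}
(Dv_\lambda,\tau_\lambda)\in\cA\ \text{ a.e.},\qquad\diver\tau_\lambda\le0.
\end{equation}
In this step we drop the index $\lambda$. Constants may depend on $\lambda$, but not on the parameter $T\in(0,1)$. We replace the infimum by an exponential average, as in the Hopf--Cole formula. On $B_{1/2}$ let
\[
\Theta_T:=\big(e^{-N/T}-e^{-2/T}\big)_+,\qquad Z_T:=\Theta_T*e^{-u/T},\qquad v_T:=-T\log Z_T,
\]
\[
\langle f\rangle:=\frac{\Theta_T*(fe^{-u/T})}{Z_T}.
\]
The kernel $\Theta_T$ is Lipschitz and supported in $\bar B_{1/4}$. At each point, $\langle\cdot\rangle$ is the mean with respect to a probability measure. Since $u\le1$, we have $Z_T\ge e^{-3/(2T)}/c$. Also $T|D\Theta_T|\le c(\Theta_T+e^{-2/T})$ on the support of $\Theta_T$. Hence $|Dv_T|\le c$. By Laplace's principle and Step 2, $v_T\to v$ as $T\to0$, pointwise and therefore uniformly.

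Put $\tau_T:=\langle\sigma\rangle$. We have $Dv_T=\langle Du\rangle$ and $\diver(\sigma e^{-u/T})=-T^{-1}(\sigma\cdot Du)e^{-u/T}$. It follows that
\begin{equation}\label{cov}
\diver\tau_T=-\frac{\Gamma_T}{T},\qquad\Gamma_T:=\langle\sigma\cdot Du\rangle-\langle\sigma\rangle\cdot\langle Du\rangle.
\end{equation}
The covariance $\Gamma_T$ is one half of the double mean of $(\sigma(y)-\sigma(y'))\cdot(Du(y)-Du(y'))$. So $\Gamma_T\ge0$, by monotonicity.

By \eqref{flux} and \eqref{cA}, $|\tau_T|\le c\delta(\Gamma_T+\tau_T\cdot Dv_T)+c\delta^{1-q}$. As $Dv_T$ is bounded, there is $\delta_1\in(0,1)$ independent of $T$ such that
\[
|\tau_T|\le c(\delta\Gamma_T+\delta^{1-q})\qquad\text{for }0<\delta\le\delta_1.
\]
Test \eqref{cov} with $\eta^q$, where $\eta$ is a cut-off function in $B_{1/2}$, and take $\delta=\delta_1\eta$. We obtain
\[
\frac1T\int\eta^q\Gamma_T\dy\le c(\eta)\Big(\int\eta^q\Gamma_T\dy+1\Big).
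\]
Thus $\Gamma_T/T$ stays bounded in $L^1_{\loc}(B_{1/2})$ as $T\to0$. Since $|\tau_T|\le c(1+\Gamma_T)$, along a sequence $\tau_T$ converges weakly in $L^1_{\loc}$ to a bounded field $\tau$, and $\diver\tau\le0$.

Let $0\le\phi\in C^\infty_c(B_{1/2})$. By \eqref{cov} and uniform convergence,
\[
\int\phi\,\tau_T\cdot D(v_T-v)\dy=\int(v_T-v)\Big(\phi\frac{\Gamma_T}{T}-\tau_T\cdot D\phi\Big)\dy\to0.
\]
For $(z,\zeta)\in\cA$ we have
\[
0\le\big\langle(\sigma-\zeta)\cdot(Du-z)\big\rangle=\Gamma_T+(\tau_T-\zeta)\cdot(Dv_T-z).
\]
Multiplying by $\phi$ and passing to the limit, we get $(\tau-\zeta)\cdot(Dv-z)\ge0$ almost everywhere. Let $(z,\zeta)$ run through a countable dense subset of $\cA$. Maximality then gives \eqref{super}.

\medskip\noindent\emph{Step 4: decay of the sets $\Sigma_\lambda$.}
Constants now depend on $\data$ again. Let $(z,\zeta),(z',\zeta')\in\cA$. By \eqref{cA} and \eqref{F}, for $0<\delta\le1$,
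\[
|\zeta\cdot z'|\le L\big(\delta G(z)+\delta^{1-q}G(z')\big),\qquad|\zeta'\cdot z|\le L\big(\delta^{p-1}G(z)+\delta^{-1}G(z')\big).
\]
Choosing $\delta$ small, we find $c_*=c_*(\data)\ge1$ such that
\begin{equation}\label{coarse}
G(z)\le2(\zeta-\zeta')\cdot(z-z')+c_*G(z').
\end{equation}
This coarse inequality is our substitute for ellipticity. Put
\[
\Delta_\lambda:=(\sigma-\tau_\lambda)\cdot(Du-Dv_\lambda)\ge0,\qquad H:=c_*^2+1.
\]
By \eqref{coarse} and \eqref{shadow},
\begin{equation}\label{up}
G(Du)\le2\Delta_\lambda+c_*\lambda\qquad\text{a.e. in }B_{1/2}.
\end{equation}
On $\Sigma_{H\lambda}$, inequality \eqref{coarse} with the roles reversed gives $H\lambda\le2\Delta_{H\lambda}+c_*G(Du)$. Together with \eqref{up}, this yields
\begin{equation}\label{low}
\lambda\le2\Delta_{H\lambda}+2c_*\Delta_\lambda\qquad\text{a.e. in }\Sigma_{H\lambda}.
\end{equation}

Let $1/4\le\rr<R\le1/2$. Let $\eta$ be a cut-off function in $B_R$, equal to $1$ on $B_\rr$, with $|D\eta|\le2/(R-\rr)$. We test $\diver\sigma=0$ and $\diver\tau_\lambda\le0$ with $\eta^q(u-v_\lambda)\ge0$. Then we apply \eqref{flux} to both $\sigma$ and $\tau_\lambda$, with $\delta=\lambda^{-1/q}\eta$. By \eqref{up},
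\[
\int\eta^q\Delta_\lambda\dy\le q\int_{\Sigma_\lambda}\eta^{q-1}|D\eta|\big(|\sigma|+|\tau_\lambda|\big)\dy
\le\frac{c\lambda^{-1/q}}{R-\rr}\Big(\int\eta^q\Delta_\lambda\dy+\lambda|\Sigma_\lambda\cap B_R|\Big).
\]
Suppose that the factor in front of the bracket is at most $1/2$. We absorb the integral, do the same with $H\lambda$ in place of $\lambda$, and insert both estimates in \eqref{low}. The result is
\begin{equation}\label{decay}
|\Sigma_{H\lambda}\cap B_\rr|\le\frac{c\lambda^{-1/q}}{R-\rr}\,|\Sigma_\lambda\cap B_R|.
\end{equation}
In the opposite case \eqref{decay} is trivial, since $\Sigma_{H\lambda}\subset\Sigma_\lambda$.

Iterating \eqref{decay} $j$ times between the radii $1/2$ and $1/4$, we get
\[
|\Sigma_{H^j\lambda}\cap B_{1/4}|\le c(\data,j)\,\lambda^{-j/q}\qquad\text{for all }\lambda\ge\lambda_0.
\]
By \eqref{shadow}, $\{G(Du)>\lambda\}\cap B_{1/2}\subset\Sigma_\lambda$ up to a null set. As $j$ is arbitrary, $G(Du)$ is bounded in every $L^r(B_{1/4})$. Morrey's embedding gives \eqref{holder}.
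\end{proof}

\subsection{Decay of the oscillation}
We return to the equation with a measure and with dependence on $x$.

\begin{proposition}\label{P:dec}
There are $\theta,\varepsilon\in(0,1)$ and $M\ge1$, depending only on $\data$, with the following property. Let $Q=Q(x_0,k)$, let $(Q,k)$ be admissible, and let $u$ solve \eqref{eqmu} in $Q$. If
\[
\omega_M(x_0,k)\le\varepsilon,\qquad[|\mu|]_{Q,k}\le\varepsilon,\qquad\osc_Qu\le k,
\]
then $\osc_{Q(x_0,\theta k)}u\le\theta k$.
\end{proposition}
\begin{proof}
Since $\gamma_1>1$, we can fix $\beta<1$ with $\beta\gamma_1>1$. Choose $\theta$ so small that $\rr:=n\theta^{\gamma_1}$ satisfies
\begin{equation}\label{theta}
2\rr\le1/4,\qquad c(\data,\beta)(4\rr)^\beta\le\theta/2,
\end{equation}
with the constant of \eqref{holder}. Suppose that the claim fails for $\varepsilon=1/j$ and $M=j$, for every $j$. All the objects involved may depend on $j$, except for $\data$.

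\medskip\noindent\emph{Step 1: blow-up.}
We apply \eqref{resc}, with $\ell$ the essential infimum of $u$ over $Q$. We obtain normalized integrands $G_j$, fields $A_j$ and functions $0\le u_j\le1$ on $B_1$, with
\begin{equation}\label{close}
|A_j(y,z)-A_j(0,z)|\le n/j\qquad\text{for }y\in B_1,\ |z|\le j/n.
\end{equation}
By \eqref{scale}, $Q(x_0,\theta k)$ corresponds to a subset of $B_\rr$. Hence
\begin{equation}\label{contra}
\osc_{B_\rr}u_j>\theta.
\end{equation}
Put $\sigma_j:=A_j(y,Du_j)$. Then $-\diver\sigma_j$ is the image of $\mu$ divided by $\Lambda_0k^{n-1}|\det S|\approx h(x_0,k)$. Its total variation $\nu_j$ thus satisfies $\nu_j(B_1)\le c/j$.

For large $j$ the triple $(u_j,\sigma_j,\nu_j)$ satisfies \eqref{DG}, and only the last line needs an explanation. When $m$ is smaller than a constant depending on $\data$, it is \eqref{trace} for $w=k\phi$, since $|Q(x,k)|\approx k^n|\det S|$ for all $x\in Q$. For larger $m$ it follows from $\nu_j(B_1)\le c/j$.

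By \eqref{cacc}, $G_j(y,Du_j)$ and $e_j:=\sigma_j\cdot Du_j\ge0$ are bounded in $L^1_{\loc}(B_1)$. By \eqref{flux}, $|\sigma_j|\le c(1+G_j(y,Du_j))^{1/q'}$. Up to a subsequence, locally in $B_1$,
\[
u_j\to u\ \text{in }L^q,\qquad Du_j\rightharpoonup Du\ \text{in }L^p,\qquad\sigma_j\rightharpoonup\sigma\ \text{in }L^{q'},\qquad e_j\rightharpoonup e\ \text{as measures}.
\]
Clearly $\diver\sigma=0$. Testing with $\eta u_j$, we also get
\begin{equation}\label{e}
\int\eta\dd e=-\int u\,\sigma\cdot D\eta\dy\qquad\text{for all cut-off functions }\eta.
\end{equation}

We may assume that $G_j(0,\cdot)$ converges locally uniformly to a normalized $G$. The maps $J_j:=(\mathrm{Id}+A_j(0,\cdot))^{-1}$ are $1$-Lipschitz on $\R^n$ and vanish at $0$. So we may also assume that they converge locally uniformly to some $J$. Put
\[
\cA:=\{(J\xi,\xi-J\xi)\colon\xi\in\R^n\}.
\]
Each point of $\cA$ is a limit of points $(z_j,A_j(0,z_j))$. Therefore $\cA$ is monotone and satisfies \eqref{cA}, and it is maximal by Section~\ref{ss:fs}. Every $z\in\R^n$ is the first component of a point of $\cA$, because $A_j(0,z)$ is bounded in $j$.

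\medskip\noindent\emph{Step 2: the limit solves the inclusion.}
Let $(z_j,A_j(0,z_j))\to(z,\zeta)\in\cA$ and $\xi\in\R^n$. By \eqref{mon}, \eqref{A} and \eqref{close},
\begin{gather*}
e_j\ge\sigma_j\cdot z_j+A_j(y,z_j)\cdot(Du_j-z_j),\\
|\sigma_j\cdot\xi|\le Le_j+LA_j(y,\xi)\cdot\xi\le Le_j+2L^2G_j(0,\xi)+o(1).
\end{gather*}
Let $f$ be the density of the absolutely continuous part of $e$. We pass to the limit and use countable dense sets. At almost every point, for all $(z,\zeta)\in\cA$ and all $\xi$, we obtain
\begin{equation}\label{fitz}
f\ge\sigma\cdot z+\zeta\cdot(Du-z),\qquad|\sigma\cdot\xi|\le Lf+2L^2G(\xi).
\end{equation}
Take $z=Du(y)/(2+2L^2)$, with a corresponding $\zeta$. Then
\[
f\ge-Lf-2L^2G(z)+(1+2L^2)\,\zeta\cdot z\ge-Lf+G(z).
\]
Hence $G(Du)\le cf$ and $u\in W^{1,G}_{\loc}(B_1)$.

By Remark~\ref{R:moll} we may now test $\diver\sigma=0$ with $\eta u$. Comparing the result with \eqref{e}, we find $f=\sigma\cdot Du$. The first inequality in \eqref{fitz} becomes $(\sigma-\zeta)\cdot(Du-z)\ge0$. So $(Du,\sigma)\in\cA$ almost everywhere.

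\medskip\noindent\emph{Step 3: conclusion.}
By Proposition~\ref{P:hom} and \eqref{theta}, $\osc_{B_{2\rr}}u\le\theta/2$. Let $\ell:=\sup_{B_{2\rr}}u+\theta/8$. Then $|B_{2\rr}\cap\{u_j>\ell\}|+\nu_j(B_1)\to0$. For large $j$, Lemma~\ref{L:DG} gives $u_j\le\sup_{B_{2\rr}}u+\theta/4$ in $B_\rr$. In the same way $u_j\ge\inf_{B_{2\rr}}u-\theta/4$ in $B_\rr$. This contradicts \eqref{contra}.
\end{proof}

\begin{remark}\label{R:it}
Suppose that the hypotheses of Proposition~\ref{P:dec} hold, with one value of $k$, at every point $x_0$ of an open set $U$. Suppose also that $\omega_M(x_0,k')\le\varepsilon$ for all $k'\le k$. Iteration gives $\osc_{Q(x_0,\theta^ik)}u\le\theta^ik$ for all $i$. So $u$ has a representative with
\begin{equation}\label{mod}
|u(y)-u(x)|\le k'/\theta\qquad\text{for }x\in U,\ k'\le k,\ y\in Q(x,k')\cap U.
\end{equation}
\end{remark}

\subsection{Proof of Theorem \ref{T2}}
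\noindent\emph{Measure data.}
Neither the measure nor the oscillation is assumed to be small. We gain smallness by replacing $\Lambda$ with $R\Lambda$, where $R\ge1$, which does not change $\data$. We mark the objects built from $R\Lambda$ with the index $R$.

Fix $U\Subset\tilde\Omega\Subset\Omega$ and put $\bar k:=1+\osc_{\tilde\Omega}u$. The diameters of the bodies $Q_R(x,k)$, $k\le\bar k$, tend to zero uniformly as $R\to\infty$. Given $k\le\bar k$, by \eqref{Lam} and continuity there is $t\ge R^{1/(p+s_2)}$ with
\[
t^p\Lambda(k/t)=R\Lambda(k).
\]
By \eqref{F} we have $K_R(k)\subset tK(k/t)$, that is, $Q(x,k/t)\subset Q_R(x,k)$. Take a maximal subset of $Q_R(x,k)$ that is $1$-separated in the norm $\|\cdot\|_{x,k/t}$. It shows that $Q_R(x,k)$ is covered by at most $3^n|Q_R(x,k)|/|Q(x,k/t)|$ translates of $Q(x,k/t)$, with centers in $Q_R(x,k)$. For large $R$ and $x$ near $U$, condition \eqref{morrey} therefore gives
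\[
|\mu|(Q_R(x,k))\le C\,|Q_R(x,k)|\,\frac{\Lambda(k/t)}{k/t}=Ct^{1-p}h_R(x,k),
\]
with $C$ independent of $R$. The last factor $Ct^{1-p}$ is at most $\varepsilon$ when $R$ is large. Then Remark~\ref{R:it} applies to $R\Lambda$ with $k=\bar k$. Since $Q(x,R^{-1/p}k)\subset Q_R(x,k)$, we conclude that $u\in C^\Lambda(U)$.

\medskip\noindent\emph{Obstacle problem.}
Put $\sigma:=A(Du)$. Every non-negative test function is admissible, so $\mu:=-\diver\sigma\ge0$. Let $Q=Q(x,k)$ be a small body on which $|\psi-\psi(x)|\le c_\psi k$. Let $g$ be the function $g^-$ of \eqref{g}, with $\ell=\psi(x)$ and $b=8c_\psi+16$. Since $u\ge\psi$, we have $g=0$ outside $\frac78Q$. Moreover, $g=1$ on $\frac12Q\cap\{u\le\psi+k\}$.

Let $\eta$ be a cut-off function in $\frac12Q$. Both $-k\eta(1-g)$ and $(1-\eta)g$ are admissible in the variational inequality. Together with Lemma~\ref{L:cut}, this gives
\[
\int\eta\dd\mu\le\int\sigma\cdot D(\eta g)\dx\le\int\sigma\cdot Dg\dx\le c(\data,c_\psi)\,h(x,k).
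\]
As $Q(x,k/2)\subset\frac12Q$, condition \eqref{morrey} holds, and the first part applies.

\medskip\noindent\emph{Converse.}
By Remark~\ref{R:moll}, $u$ satisfies the variational inequality with $\psi=u$. We have just seen that this implies \eqref{morrey}.\qed

\section{Removable sets}\label{sec:rem}

\subsection{Auxiliary results}
We need a version of Frostman's lemma, proved by the usual tree construction (see \cite[Chapter 8]{Mat}), and a uniform bound for the corresponding solutions.

\begin{lemma}\label{L:fr}
Let $E_0\subset\Omega$ be compact with $\cH_\Lambda(E_0)>0$, and let $k_0$ be sufficiently small. Then there are measures $\mu_N\ge0$, $N\ge1$, with bounded densities and the following properties. They are carried by $\bigcup_{x\in E_0}Q(x,c_0^{-N}k_0)$. Their masses are bounded above and away from zero. Finally,
\begin{equation}\label{fr}
\mu_N(Q(y,k))\le c\,h(y,k)\qquad\text{whenever }Q(y,k)\subset\Omega,\ k\le k_0.
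\end{equation}
\end{lemma}
\begin{proof}
Take $k_0$ so small that $c_0k_0<k_*$, $\cH_{\Lambda,c_0k_0}(E_0)>0$, and $Q(x,c_0k_0)\subset\Omega$ for $x\in E_0$. Put $k_j:=c_0^{-j}k_0$. Let $X_j\subset E_0$ be a maximal set for which the bodies $Q(x,k_j)$, $x\in X_j$, are disjoint. This set is finite. By Lemma~\ref{L:eng}, every $x'\in E_0$ satisfies $Q(x',k_j)\subset c_0Q(x,k_j)$ for some $x\in X_j$. For $x'\in X_{j+1}$ we choose one such $x$ as its parent. The sets $P(x,j):=c_0Q(x,k_j)$ are nested along the resulting forest, and each generation covers $E_0$.

Put $b(x,N):=h(x,k_N)$ for $x\in X_N$. For $j<N$ and $x\in X_j$, let $b(x,j)$ be the minimum of $h(x,k_j)$ and the sum of $b(\cdot,j+1)$ over the children of $x$. Give each root the mass $b(x,0)$. Pass masses down to the children in proportion to $b$, so that no vertex $(x,j)$ receives more than $h(x,k_j)$. Spread the mass of each $x\in X_N$ uniformly over $Q(x,k_N)$. This defines $\mu_N$.

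The total mass is at most $\sum_{x\in X_0}h(x,k_0)$. By construction it equals the sum of $h(x,k_j)$ over a set of vertices whose sets $P(x,j)$ cover $E_0$. So it is at least $\cH_{\Lambda,c_0k_0}(E_0)/c$.

If $k\le k_N$, the density of $\mu_N$ on $Q(y,k)$ is at most $c\Lambda(y,k_N)/k_N\le c\Lambda(y,k)/k$, which gives \eqref{fr}. If $k_{j+1}<k\le k_j$ with $j<N$, the mass in $Q(y,k)$ comes from those $x\in X_j$ for which $P(x,j)$ meets $Q(y,k)$. By Lemma~\ref{L:eng} their bodies $Q(x,k_j)$ lie in $Q(y,c_0^2k_j)$ and have comparable volume, and $h(x,k_j)\approx h(y,k)$. These bodies are disjoint, so there are at most $c$ of them, and \eqref{fr} follows.
\end{proof}

\begin{lemma}\label{L:small}
Assume \eqref{mon}, and let $k_0$ and $\mu_N$ be as in Lemma~\ref{L:fr}. For all sufficiently small $\delta>0$ and every $N$ there is a solution $u_N$ to $-\diver A(x,Du_N)=\delta\mu_N$ in $\Omega$ with
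\[
0\le u_N\le k_0,\qquad\int_\Omega F(x,Du_N)\dx\le k_0\,\delta\mu_N(\Omega).
\]
\end{lemma}
\begin{proof}
In this proof constants may depend on everything except $N$ and $\delta\le1$. The space $X:=\{w\in W^{1,1}_0(\Omega)\colon Dw\in L^F(\Omega)\}$, normed by $\|Dw\|_{L^F}$, is separable and reflexive. By \eqref{A} and \eqref{mon}, the operator $-\diver A(x,D\,\cdot)$ is bounded, hemicontinuous, monotone and coercive on $X$. So there is $u=u_N\in X$ that satisfies the equation against all elements of $X$. Testing with the negative part of $u$ gives $u\ge0$.

Put $\ell_i:=k_0(1-2^{-i-1})$ and
\[
w_i:=k_0\,\Pi\Big(\frac{u-\ell_i}{\ell_{i+1}-\ell_i}\Big),\qquad\mathcal Y_i:=|\{u>\ell_i\}|+\delta\mu_N(\{u>\ell_i\}).
\]
Testing with $\min\{u,k_0\}$ gives $\int_{\{u<k_0\}}F(x,Du)\dx\le c\delta$. By Poincar\'e's inequality, $\mathcal Y_0\to0$ as $\delta\to0$, uniformly in $N$. Testing with $w_i$ gives $\int F(x,Dw_i)\dx\le c2^{qi}\mathcal Y_i$.

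If $k_0$ is small, the pair $(Y,k_0)$ with $Y:=\bigcup_{x\in E_0}Q(x,k_0)$ is admissible, and $\inf_{x\in Y}|Q(x,k_0)|>0$. Since $|\{w_i>0\}|\le\mathcal Y_i\le\mathcal Y_0$, for small $\delta$ we may apply \eqref{trace} to $w_i$, with $m=c\mathcal Y_i$. Together with \eqref{sob} it gives $\mathcal Y_{i+1}\le c2^{qi}\mathcal Y_i^{1+\kappa}$. Hence $\mathcal Y_i\to0$ when $\delta$ is small, that is, $u\le k_0$. Testing with $u$ gives the energy bound.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\noindent\emph{Part (i).}
Fix an open set $V\Subset U$, and write $\sigma:=A(x,Du)$ in $U\setminus E$. Let $\delta>0$ be small. The compact set $E\cap\bar V$ is $\cH_\Lambda$-null. By Lemma~\ref{L:eng} and \eqref{scale}, we can recenter and enlarge the bodies of a cover. We thus find finitely many bodies $Q_i=Q(x_i,k_i)$ with
\[
x_i\in E\cap\bar V,\qquad k_i\le\delta,\qquad E\cap\bar V\subset\bigcup_i\tfrac12Q_i,\qquad\sum_ih(x_i,k_i)\le\delta.
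\]
On $Q_i$ we have $|u-u(x_i)|\le c_uk_i$, with $c_u$ independent of $\delta$. Below, constants may depend on everything except $\delta$. The set $O_\delta:=\bigcup_iQ_i$ has measure at most $c\delta$. In particular $|E\cap V|=0$.

Let $g_i^\pm$ be given by \eqref{g} on $Q_i$, with $\ell=u(x_i)$ and $b=8c_u+8$. Then $g_i^\pm=1$ on $\frac12Q_i$ and $g_i^\pm=0$ outside $\frac78Q_i$. We extend these functions by zero and put $g^\pm:=\max_ig_i^\pm$.

Let $\phi\ge0$ be bounded, compactly supported in $V$, and in $W^{1,F}_{\loc}(V\setminus E)$. Then $\phi(1-g^\pm)\in\cT(V\setminus E)$. Almost everywhere, $Dg^\pm$ coincides with one of the $Dg_i^\pm$. So the equation and Lemma~\ref{L:cut} give
\begin{equation}\label{key}
\pm\int_{V\setminus E}(1-g^\pm)\,\sigma\cdot D\phi\dx=\pm\int_{V\setminus E}\phi\,\sigma\cdot Dg^\pm\dx\ge-c\,\|\phi\|_\infty\,\delta.
\end{equation}

\medskip\noindent\emph{Step 1: the energy is locally finite.}
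Use \eqref{key} with the minus sign and $\phi=\eta^q(u-\min_{\bar V}u)$, where $\eta$ is a cut-off function in $V$. By \eqref{A} and \eqref{young}, with the parameter in \eqref{young} a small multiple of $\eta$,
\[
\int_{V\setminus O_\delta}\eta^qF(x,Du)\dx\le\int_{V\setminus E}(1-g^-)\eta^qF(x,Du)\dx\le c(\eta).
\]
Let $\delta\to0$. By Fatou's lemma $F(\cdot,Du)\in L^1_{\loc}(V)$, where $Du$ is the gradient in $V\setminus E$.

\medskip\noindent\emph{Step 2: $u$ is weakly differentiable across $E$.}
On $Q_i$ put $w_i(y):=u(x_i)+bk_i(\|y-x_i\|_{x_i,k_i}-\frac34)$, and let $w_i:=+\infty$ elsewhere. Then $w_i<u$ on $\frac12Q_i$ and $w_i>u$ outside $\frac78Q_i$. Hence $u_\delta:=\min\{u,\min_iw_i\}$ is Lipschitz near $E\cap\bar V$ and belongs to $W^{1,1}_{\loc}(V)$. It equals $u$ outside $O_\delta$, and $|u_\delta-u|\le c\delta$. By \eqref{bal},
\[
\sum_i\int_{Q_i}|Dw_i|\dx\le c\sum_i\big(1+\Lambda(x_i,k_i)\big)|Q_i|\le c\delta.
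\]
With Step 1, this shows that $Du_\delta\to Du$ in $L^1_{\loc}(V)$. Thus $u\in W^{1,F}_{\loc}(V)$.

\medskip\noindent\emph{Step 3: the equation.}
Let $0\le\phi\in\cT(V)$. Now $\sigma\cdot D\phi$ is integrable, and $g^\pm\to0$ in measure as $\delta\to0$. The two signs in \eqref{key} give $\int\sigma\cdot D\phi\dx=0$. A general test function is a difference of two non-negative ones, and $V$ is arbitrary. So $u$ solves \eqref{eq} in $U$.

\medskip\noindent\emph{Part (ii).}
The set $E$ is a countable union of compact sets, so it contains a compact $E_0$ with $\cH_\Lambda(E_0)>0$. Let $\theta,\varepsilon,M$ be as in Proposition~\ref{P:dec}. Choose $k_0$ so small that Lemmas~\ref{L:fr} and \ref{L:small} apply, that $(Q(x,k_0),k_0)$ is admissible for all $x\in U$, and that $\omega_M(x,k)\le\varepsilon$ for all $x$ and all $k\le k_0$. The last choice is possible by \eqref{van}. Then fix $\delta$ as in Lemma~\ref{L:small}, so small that $c\delta\le\varepsilon$, with $c$ from \eqref{fr}.

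By Remark~\ref{R:it}, all the solutions $u_N$ satisfy \eqref{mod} in $U$ with $k=k_0$. In particular they are uniformly equicontinuous. Put $\sigma_N:=A(x,Du_N)$. By the energy bound and \eqref{A}, along a subsequence,
\[
u_N\to u\ \text{ uniformly in }U,\qquad Du_N\rightharpoonup Du\ \text{ in }L^F(U),\qquad\sigma_N\rightharpoonup\sigma\ \text{ in }L^{F^*}(U).
\]
The limit $u$ belongs to $C^\Lambda(U)$. The supports of $\mu_N$ shrink to $E_0$, so $\int\sigma\cdot D\phi\dx=0$ for all $\phi\in\cT(U\setminus E_0)$.

If $\eta$ is a cut-off function in $U\setminus E_0$, then for large $N$
\[
\int\eta\,\sigma_N\cdot Du_N\dx=-\int u_N\,\sigma_N\cdot D\eta\dx\ \longrightarrow\ -\int u\,\sigma\cdot D\eta\dx=\int\eta\,\sigma\cdot Du\dx.
\]
We can therefore pass to the limit in \eqref{mon}. We get $(\sigma-A(x,z))\cdot(Du-z)\ge0$ a.e. in $U\setminus E_0$, first for rational $z$ and then for all $z$. The graph of $A(x,\cdot)$ is maximal monotone, so $\sigma=A(x,Du)$ a.e. in $U\setminus E_0$. Thus $u$ solves \eqref{eq} in $U\setminus E_0\supset U\setminus E$.

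Finally, let $\eta$ be a cut-off function in $U$ that equals $1$ near $E_0$. Then
\[
\int A(x,Du)\cdot D\eta\dx=\lim_{N\to\infty}\int\sigma_N\cdot D\eta\dx=\delta\lim_{N\to\infty}\mu_N(\Omega)>0.
\]
Hence $u$ is not a solution in $U$, and $E$ is not removable.\qed

\end{document}
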